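# TOWER-Completeness of Intuitionistic Logic with Positive Quantifiers and co-2NEXPTIME-Completeness of Its Implicational Fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mints proved in 1968 that intuitionistic provability is decidable for first-order formulas whose quantifiers all occur positively. The known algorithms are non-elementary, while the best known lower bound is co-2NEXPTIME-hardness. We show that the problem is TOWER-complete. We also show that its fragment with implication and universal quantification only is in co-2NEXPTIME, and hence complete for that class. The reduction behind the first result shows in addition that the one-variable fragment of intuitionistic logic is EXPSPACE-complete.

**Keywords:** intuitionistic predicate logic, positive quantification, Mints hierarchy, shared variables, complexity theory

## 1 Introduction

A first-order formula is called *positive* if every universal quantifier in it occurs positively and every existential quantifier occurs negatively. The positive formulas built with $\to$ and $\forall$ alone form the class $\Pi_1$ of the Mints hierarchy. This paper determines the complexity of intuitionistic provability for both classes.

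**Theorem 1.1.** *Provability of positive formulas is TOWER-complete under elementary reductions. Hardness holds already for formulas built with $\to,\vee,\forall$ from unary and nullary predicate letters.*

**Theorem 1.2.** *Provability of $\Pi_1$ formulas is co-2NEXPTIME-complete.*

The history of these problems is as follows. Decidability is due to Mints [8]. Dowek and Jiang [3] gave another algorithm for $\Pi_1$ and applied it to positive types of System F. Neither algorithm comes with an elementary bound. Schubert, Urzyczyn, and Walukiewicz-Chrząszcz [13] proved that $\Pi_1$ is co-2NEXPTIME-hard. They also proved that a variant with a limited supply of eigenvariables is non-elementary [12], which suggested that $\Pi_1$ might be non-elementary too. Its exact complexity is listed as open in [14, Section 7].

We take the lower bound in Theorem 1.2 from [13]. The new parts are the upper bound in Theorem 1.2 and the lower bound in Theorem 1.1. Together they show that adding disjunction to $\Pi_1$ causes a non-elementary jump in complexity.

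The lower bound builds on the EXPSPACE-hardness proof of Hertling and Krommes [6] for the logic of subset spaces. They combine *persistent* variables, which carry data from one cloud of points to the next, with *shared* variables, which carry data between the points of a cloud. Auxiliary points make the shared variables work although all propositional variables are persistent. We carry this mechanism over to intuitionistic Kripke models. There it lets a proof pass from one eigenvariable to another after comparing the data stored at the two.

Several other ingredients have precedents. Our machines extend the automata on trees of eigenvariables in [12, 13], and nested counters go back to Stockmeyer [15]. A disjunct that is true only in auxiliary worlds also occurs in intuitionistic versions of Kripke's trick; see [7, 9]. The upper bound in Theorem 1.2 is a separate argument, which selects maximal counterexamples in the spirit of Fine [4].

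Section 3 introduces tests, counters, and tree machines. Section 4 reduces tree machines to positive formulas, and Section 5 deduces TOWER-hardness. Section 6 contains the upper bounds.

The appendix applies the same reduction to trees of height one. This settles the complexity of the one-variable fragment, which is a notational variant of the modal logic MIPC, or intuitionistic S5 [1]. That problem is recorded as unresolved in [10].

**Theorem 1.3.** *The one-variable fragment of intuitionistic predicate logic is EXPSPACE-complete.*

## 2 Notations and Preliminaries

Formulas are built from relational atoms with $\bot,\wedge,\vee,\to,\forall,\exists$. An occurrence of a subformula is *positive* if it lies inside the antecedents of an even number of implications, and *negative* otherwise. Implication associates to the right. For a list $\Delta=\delta_1,\dots,\delta_r$ we write $\Delta\to\psi$ for $\delta_1\to\dots\to\delta_r\to\psi$.

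The symbol $\vdash$ denotes intuitionistic derivability. We use soundness and completeness for Kripke models with expanding domains, as well as cut elimination and normalization [16].

Let $\mathrm{tower}(0)=1$ and $\mathrm{tower}(k+1)=2^{\mathrm{tower}(k)}$. The class TOWER consists of the problems decidable in time $\mathrm{tower}(f(n))$ for some elementary function $f$ [11].

We need two facts about first-order sentences over finite binary words with the order relation.

1. Their satisfiability problem is TOWER-hard under elementary reductions. This follows from the corresponding result for star-free expressions; see [15] and [11, Section 3].
2. A satisfiable sentence of length $n$ has a model of length at most $\mathrm{tower}(O(n))$. This follows from the usual translation into finite automata.

## 3 Preparations for the Reduction of Tree Machines to Positive Formulas

Fix $m\ge1$. In Sections 3 to 5, a *tree* is a finite nonempty prefix-closed set of sequences of natural numbers of length at most $m$, in which every node carries a finite set of letters. A node of length $m-k$ has *level* $k$, so the root has level $m$.

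We write $T\subseteq T'$ if every node of $T$ belongs to $T'$ and keeps its letters there. The tree $T+a(v)$ is obtained by adding the letter $a$ to the node $v$.

### 3.1 Tests

We use *data letters*, *marks*, and pairs $Z,\bar Z$ of *colours*. A *data tree* carries data letters only. Tests, and their truth in a tree $T$, are defined as follows.

- $\mathsf{true}$ and $\mathsf{false}$ are tests, and tests are closed under $\wedge$ and $\vee$.
- For letters $a,b$, the test $b[a]$ holds if some node carries both $a$ and $b$.
- For letters $a,b$, the test $a\lhd b$ holds if some node carrying $a$ has a parent carrying $b$.
- For a mark $a$, the test $\mathsf Ea\,\theta$ holds if $T+a(v)\models\theta$ for some node $v$.
- The test $\mathsf AZ\,\theta$ holds if $\theta$ holds in every tree obtained by adding one of $Z,\bar Z$ to each node of $T$.

By induction on $\theta$, if $T\models\theta$ and $T\subseteq T'$, then $T'\models\theta$.

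Bound marks and colours will always be chosen fresh. On a data tree a mark then behaves like a variable for nodes. We say that $\theta(x,y)$ *holds of* $v,v'$ if $T+x(v)+y(v')\models\theta$.

### 3.2 Nested Binary Counters

Take two data letters $0$ and $1$, called *bits*. Every node of level $0$ is a *number*, with value $0$. A node of level $k+1$ is a *number* if the following hold:

- all its children are numbers;
- no child carries both bits;
- for each $i<\mathrm{tower}(k)$, exactly one child of value $i$ carries a bit.

The children that carry a bit are its *digits*. If the digit of value $i$ carries $b_i$, the number has the value $\sum_i b_i2^i<\mathrm{tower}(k+1)$.

**Lemma 3.1.** *There are tests $\mathit{Min}_k(x)$, $\mathit{Max}_k(x)$, $\mathit{Eq}_k(x,y)$, $\mathit{Lt}_k(x,y)$, $\mathit{Succ}_k(x,y)$, computable in time $2^{O(k)}$, which on numbers of level $k$ in a data tree express $x=0$, $x=\mathrm{tower}(k)-1$, $x=y$, $x<y$, and $x+1=y$, respectively.*

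*Proof.* For $k=0$ the first three tests are $\mathsf{true}$ and the last two are $\mathsf{false}$.

Suppose the tests for $k$ are given. We first define quantifiers over the digits of a number $x$ of level $k+1$:

$$(\mathsf Ed\in x)\,\theta:=\mathsf Ed\,\bigl(d\lhd x\wedge(0[d]\vee1[d])\wedge\theta\bigr),$$

$$\begin{aligned}(\mathsf Ad\in x)\,\theta:=\mathsf AZ\,\Bigl(&(\mathsf Ed\in x)(\mathit{Max}_k(d)\wedge\bar Z[d])\ \vee\\ &(\mathsf Ed\in x)\bigl(Z[d]\wedge\theta\wedge(\mathit{Min}_k(d)\vee(\mathsf Ec\in x)(\bar Z[c]\wedge\mathit{Succ}_k(c,d)))\bigr)\Bigr).\end{aligned}$$

The second test holds exactly if all digits satisfy $\theta$. Indeed, suppose they do, and consider a colouring. If no digit has colour $Z$, the first disjunct holds. Otherwise the least digit with colour $Z$ witnesses the second. Conversely, suppose $\theta$ fails at a digit $d_0$. Give $Z$ to $d_0$ and all larger digits, and $\bar Z$ to all other nodes. Then both disjuncts fail.

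For $b\in\{0,1\}$ put

$$\mathit{Bit}_b(d,y):=(\mathsf Ee\in y)(\mathit{Eq}_k(d,e)\wedge b[e]),\qquad \mathit{Same}(d,y):=\bigvee_b\bigl(b[d]\wedge\mathit{Bit}_b(d,y)\bigr).$$

The required tests are the usual descriptions of binary comparison and increment:

$$\begin{aligned}
\mathit{Min}_{k+1}(x)&:=(\mathsf Ad\in x)\,0[d],\\
\mathit{Max}_{k+1}(x)&:=(\mathsf Ad\in x)\,1[d],\\
\mathit{Eq}_{k+1}(x,y)&:=(\mathsf Ad\in x)\,\mathit{Same}(d,y),\\
\mathit{Lt}_{k+1}(x,y)&:=(\mathsf Ed\in x)\bigl(0[d]\wedge\mathit{Bit}_1(d,y)\wedge(\mathsf Ac\in x)(\mathit{Lt}_k(c,d)\vee\mathit{Eq}_k(c,d)\vee\mathit{Same}(c,y))\bigr),\\
\mathit{Succ}_{k+1}(x,y)&:=(\mathsf Ed\in x)\bigl(0[d]\wedge\mathit{Bit}_1(d,y)\wedge(\mathsf Ac\in x)\bigl(\mathit{Eq}_k(c,d)\ \vee\\
&\qquad(\mathit{Lt}_k(c,d)\wedge1[c]\wedge\mathit{Bit}_0(c,y))\vee(\mathit{Lt}_k(d,c)\wedge\mathit{Same}(c,y))\bigr)\bigr).
\end{aligned}$$

Each contains a bounded number of tests of level $k$. ∎

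### 3.3 Tree Machines

**Definition 3.2.** A *tree machine* $M$ of height $m$ consists of a finite set of states, an initial state $q_0$, and a finite set of instructions. A *configuration* is a triple $(T,v,q)$ of a data tree, one of its nodes, and a state. The instructions applicable to $(T,v,q)$ have four forms.

- $\mathsf{write}(q,b,q')$, for a data letter $b$, leads to $(T+b(v),v,q')$.
- $\mathsf{new}(q,q')$, applicable if $v$ has positive level, adds a child without letters to $v$ and moves to it in state $q'$.
- $\mathsf{jump}(q,\theta,q')$ leads to $(T,v',q')$, for any $v'$ such that $\theta(x,y)$ holds of $v,v'$. The free letters of $\theta$ are among the data letters and the marks $x,y$.
- $\mathsf{all}(q,Q')$, for a set $Q'$ of states, splits into the configurations $(T,v,q')$ with $q'\in Q'$.

The *accepting* configurations are defined inductively. A configuration is accepting if an instruction of one of the first three forms can lead from it to an accepting configuration, or if an instruction of the last form splits it into accepting configurations only. In particular, $\mathsf{all}(q,\emptyset)$ accepts at once. The machine *accepts* if the configuration consisting of a root without letters and the state $q_0$ is accepting.

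Since tests are monotone, a computation can be repeated on a larger tree, with new nodes renamed where necessary. Hence:

$$\text{if }(T,v,q)\text{ is accepting and }T\subseteq T'\text{ are data trees, then }(T',v,q)\text{ is accepting.}\tag{3.1}$$

## 4 Reduction of Tree Machines to Positive Formulas

**Theorem 4.1.** *From a tree machine $M$ of height $m$ one can compute, in time $|M|^{O(m)}$, a positive sentence $\Phi_M$ that is provable if and only if $M$ accepts. It uses only $\to,\vee,\forall$ and unary and nullary letters.*

We first explain the idea and define the formula. The two directions are proved in Subsections 4.3 and 4.4.

### 4.1 Shared Variables

Nodes will be individuals, and the domain of a world plays the role of a cloud in [6]. Unary letters are our persistent variables. Nullary letters have the same value for the whole domain, so they serve as shared variables.

To jump from $v$ to $v'$, we mark both nodes and compare them through shared variables. But marks and nullary letters cannot be erased in an intuitionistic model, so one comparison would spoil all later ones. We therefore make every comparison in *auxiliary worlds*, from which the computation does not continue.

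These worlds are recognized by a nullary letter $F$. In them all state predicates are true and carry no information. A persistent *record* $\hat q(v')$ remembers whether the machine could accept from $v'$ in state $q$ before the auxiliary worlds were entered. The clause $q(z)\to\hat q(z)\vee F$ enforces new records only as long as $F$ is false.

### 4.2 Construction of the Formula

For each state $q$ take a new letter $\hat q$. For each instruction $\mathsf{jump}(q,\theta,q')$ put

$$\theta^{q'}:=\mathsf Ey\,(\theta\wedge\hat q'[y]).$$

Let $\Theta$ be the set of all subtests of these tests. All states and letters are used as unary predicates. The nullary letters are $F$, a letter $S_\theta$ for each $\theta\in\Theta$, and a letter $C_Z$ for each pair of colours.

For $k=0,\dots,m$ we define a list $\Delta_k$ of clauses in the variables $z=z_k$ and $z'=z_{k+1}$, which stand for a node of level $k$ and its parent. The first group evaluates the tests in $\Theta$.

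- **(T1)** $S_{\mathsf{true}}$; $\quad S_\theta\to S_\eta\to S_{\theta\wedge\eta}$; $\quad S_\theta\to S_{\theta\vee\eta}$; $\quad S_\eta\to S_{\theta\vee\eta}$.
- **(T2)** $a(z)\to b(z)\to S_{b[a]}$, and, if $k<m$, $\ a(z)\to b(z')\to S_{a\lhd b}$.
- **(T3)** $(a(z)\to S_\theta)\to S_{\mathsf Ea\,\theta}$.
- **(T4)** $C_Z\to Z(z)\vee\bar Z(z)$ and $(C_Z\to S_\theta)\to S_{\mathsf AZ\,\theta}$.

The second group has two clauses for each state $q$.

- **(R)** $q(z)\to\hat q(z)\vee F$ and $F\to q(z)$.

The third group has one clause for each instruction.

- **(M1)** $(b(z)\to q'(z))\to q(z)$ for $\mathsf{write}(q,b,q')$.
- **(M2)** $\bigl(\forall z_{k-1}(\Delta_{k-1}\to q'(z_{k-1}))\bigr)\to q(z)$ for $\mathsf{new}(q,q')$, if $k>0$.
- **(M3)** $(x(z)\to S_{\theta^{q'}})\to q(z)$ for $\mathsf{jump}(q,\theta,q')$.
- **(M4)** $q_1(z)\to\dots\to q_r(z)\to q(z)$ for $\mathsf{all}(q,\{q_1,\dots,q_r\})$.

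Finally, let

$$\Phi_M:=\Delta_m\to q_0(z_m).$$

There is only one root, so we read each atom $a(z_m)$ as a nullary letter of its own. Below, $a(v)$ denotes this letter when $v$ is the root.

Every clause occurs negatively in $\Phi_M$. Hence the quantifiers, which occur only in the antecedents of (M2), are positive. The list $\Delta_k$ consists of a part of polynomial size and at most $|M|$ copies of $\Delta_{k-1}$. This gives the time bound.

For a node $v$ of level $k$, let $\Delta(v)$ be $\Delta_k$ with $v$ and its parent in place of $z$ and $z'$.

### 4.3 Construction of a Proof

Regard nodes as individual variables. For a tree $T$, let $\Gamma_T$ consist of the lists $\Delta(v)$ for all nodes $v$, and of the atoms $a(v)$ such that $v$ carries $a$.

**Lemma 4.2.** *If $\theta\in\Theta$ and $T\models\theta$, then $\Gamma_T\vdash S_\theta$.*

*Proof.* We use induction on $\theta$. Clauses (T1) and (T2) handle the cases without a leading quantifier.

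If $T+a(v)\models\theta$, then $\Gamma_T,a(v)\vdash S_\theta$, and (T3) gives $S_{\mathsf Ea\,\theta}$.

If $T\models\mathsf AZ\,\theta$, assume $C_Z$. The first clause of (T4) allows a case distinction over all colourings of $T$. Each case yields $S_\theta$ by the induction hypothesis. So $\Gamma_T\vdash C_Z\to S_\theta$, and the second clause of (T4) applies. ∎

**Lemma 4.3.** *If $(T,v,q)$ is accepting, then $\Gamma_T\vdash q(v)$.*

*Proof.* We use induction on the definition of acceptance. For $\mathsf{write}$ and $\mathsf{all}$, apply (M1) and (M4).

For $\mathsf{new}$, let $v'$ be the new child. By the induction hypothesis, $\Gamma_T\vdash\Delta(v')\to q'(v')$. As $v'$ does not occur in $\Gamma_T$, we may generalize over it and apply (M2).

For a jump to $v'$, the induction hypothesis and (R) give $\Gamma_T\vdash\hat q'(v')\vee F$. From $F$ we obtain $q(v)$ by (R). For the other disjunct, note that $T+\hat q'(v')+x(v)\models\theta^{q'}$. Lemma 4.2 gives

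$$\Gamma_T,\hat q'(v')\vdash x(v)\to S_{\theta^{q'}},$$

and (M3) yields $q(v)$. ∎

For the initial configuration, Lemma 4.3 says that $\Phi_M$ is provable if $M$ accepts.

### 4.4 Construction of a Model

For a data tree $T$, let $\widehat T$ be obtained by adding $\hat q$ to $v$ whenever $(T,v,q)$ is accepting. By (3.1), $T\subseteq T'$ implies $\widehat T\subseteq\widehat{T'}$.

Our Kripke model has two kinds of worlds.

- The *main worlds* are the pairs $(\widehat T,\emptyset)$, where $T$ is a data tree.
- The *auxiliary worlds* are the pairs $(T,H)$, where $T$ is any tree and $H$ consists of $F$ and some of the letters $C_Z$. If $C_Z\in H$, we require that every node of $T$ carries $Z$ or $\bar Z$.

Worlds are ordered by inclusion in both components. The domain of a world $(T,H)$ of either kind is the set of nodes of $T$. Atoms are forced there as follows.

- $a(v)$, for a letter $a$, is forced if $v$ carries $a$.
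- $F$ and $C_Z$ are forced if they belong to $H$.
- $S_\theta$ is forced if $T\models\theta$.
- $q(v)$, for a state $q$, is forced if $F\in H$ or $v$ carries $\hat q$.

All these conditions are persistent.

**Lemma 4.4.** *Every world forces $\Delta(v)$ for all its nodes $v$.*

*Proof.* We use induction on the level of $v$. Since all worlds are considered, it suffices to show that a world forcing the antecedents of a clause forces its conclusion. This is immediate for (T1), (T2), (R), and the first clause of (T4).

For (T3), suppose $(T,H)$ forces $a(v)\to S_\theta$. The pair $(T+a(v),H\cup\{F\})$ is a world above it. Hence $T+a(v)\models\theta$, so $T\models\mathsf Ea\,\theta$.

For the second clause of (T4), suppose $(T,H)$ forces $C_Z\to S_\theta$. For every colouring $T'$ of $T$, the pair $(T',H\cup\{F,C_Z\})$ is a world above it. Hence $T'\models\theta$ for all these $T'$.

Clauses (M1) to (M4) hold in auxiliary worlds, since $q(v)$ is forced there. In a main world $(\widehat T,\emptyset)$, the atom $q(v)$ is forced exactly if $(T,v,q)$ is accepting. This settles (M4). Suppose now that this world forces the antecedent of one of the remaining clauses.

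For (M1), let $T'=T+b(v)$. The main world of $T'$ forces $b(v)$, and therefore $q'(v)$. So $(T',v,q')$ is accepting.

For (M2), let $T'$ be $T$ with a new child $v'$ of $v$. The main world of $T'$ forces $\Delta(v')$ by the induction hypothesis, and therefore $q'(v')$. So $(T',v',q')$ is accepting.

For (M3), the world $(\widehat T+x(v),\{F\})$ forces $S_{\theta^{q'}}$. Thus there is a node $v'$ with

$$\widehat T+x(v)+y(v')\models\theta\wedge\hat q'[y].$$

Only $v'$ carries $y$, so $v'$ carries $\hat q'$, and $(T,v',q')$ is accepting. As $\theta$ mentions no records, it holds of $v,v'$ in $T$.

In each of the three cases, $(T,v,q)$ is accepting. ∎

If $\Phi_M$ is provable, then by Lemma 4.4 the main world of the initial tree forces $q_0$ at the root. Hence $M$ accepts. This proves Theorem 4.1.

## 5 Reduction of First-Order Logic on Words to Tree Machines

**Theorem 5.1.** *From a first-order sentence $\chi$ over binary words one can compute in elementary time a height $m$ and a tree machine of height $m$ that accepts if and only if $\chi$ is satisfiable.*

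*Proof.* Choose $m=O(|\chi|)$ such that $\chi$, if satisfiable, has a model of length less than $\mathrm{tower}(m-1)$. Let $\chi'$ say that the prefix strictly before some position satisfies $\chi$. Then $\chi$ is satisfiable exactly if $\chi'$ has a model of length $\mathrm{tower}(m-1)$.

The digits of a number $x$ of level $m$ form a word of this length. Push the negations of $\chi'$ to the atoms and remove them, using the two bits and the linearity of the order. Replace the quantifiers by $(\mathsf Ed\in x)$ and $(\mathsf Ad\in x)$, and the atoms by $0[d]$, $1[d]$, $\mathit{Eq}_{m-1}$, and $\mathit{Lt}_{m-1}$. The resulting test $\chi^*(x)$ holds of a number exactly if its word satisfies $\chi'$.

The machine starts in state $\mathit{grow}_m$. We identify $\mathit{grow}_0$ with $\mathit{done}_0$. For each $k<m$ there are the following instructions.

1. $\mathsf{new}(\mathit{grow}_{k+1},\ \mathit{grow}_k)$.
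2. $\mathsf{jump}(\mathit{done}_k,\ x\lhd y,\ \mathit{grow}_{k+1})$.
3. $\mathsf{jump}(\mathit{grow}_{k+1},\ y\lhd x\wedge\mathit{Min}_k(y),\ \mathit{pick}_k)$.
4. $\mathsf{write}(\mathit{pick}_k,\ b,\ \mathit{next}_k)$ for $b\in\{0,1\}$.
5. $\mathsf{jump}(\mathit{next}_k,\ \mathsf Ep\,(x\lhd p\wedge y\lhd p)\wedge\mathit{Succ}_k(x,y),\ \mathit{pick}_k)$.
6. $\mathsf{jump}(\mathit{next}_k,\ x\lhd y\wedge\mathit{Max}_k(x),\ \mathit{done}_{k+1})$.

The two final instructions are $\mathsf{jump}(\mathit{done}_m,\chi^*(x),\mathit{acc})$ and $\mathsf{all}(\mathit{acc},\emptyset)$.

Suppose the machine is in state $\mathit{grow}_k$ at a node $v$ of level $k$ without children or letters. We claim the following.

- Until it first reaches $\mathit{done}_k$, the machine stays in the subtree of $v$.
- At that moment it is at $v$, and $v$ is a number that carries no bit.
- Every value below $\mathrm{tower}(k)$ can be produced in this way.

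This is trivial for $k=0$. For $k+1$, the induction hypothesis shows that instructions 1 and 2 attach to $v$ an arbitrary finite family of numbers without bits. So Lemma 3.1 applies to the tests in instructions 3, 5, and 6. Instructions 3 to 6 visit one child of each value, in increasing order, and give each visited child one freely chosen bit. The state $\mathit{done}_{k+1}$ is reached exactly when this pass is complete. This proves the claim.

By the claim for $k=m$, the machine accepts exactly if some word of length $\mathrm{tower}(m-1)$ satisfies $\chi'$. ∎

Theorems 4.1 and 5.1 give the lower bound in Theorem 1.1.

## 6 The Upper Bounds

Let $\varphi$ be a positive formula with $n$ subformula occurrences. We assume that its bound variables are pairwise distinct and distinct from its free variables.

### 6.1 Sequents as Trees

We arrange hypotheses by the scopes of their variables, much as in [3]. The *sorts* are the bound variables and a root sort $\rho$. The sort of an occurrence is the variable of the innermost quantifier strictly enclosing it, or $\rho$ if there is none. A bound variable is a *child sort* of the sort of the occurrence that binds it. The sorts thus form a tree with at most $n$ levels.

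A *context* $s$ of sort $\xi$ consists of a *label*, which is a set of negative occurrences of sort $\xi$, and a set of *children*, which are contexts of child sorts of $\xi$. There are at most $\mathrm{tower}(O(n))$ contexts. We use the following notation.

- $|s|$ is the number of nodes of $s$.
- $\emptyset_\xi$ is the context of sort $\xi$ with empty label and no children.
- $s+\nu$ and $s+c$ result from adding an occurrence $\nu$ to the label and from adding a child $c$.
- $t\le s$ means that the sorts agree, the label of $t$ is included in that of $s$, and every child of $t$ is $\le$ some child of $s$.
- $t<s$ means $t\le s$ and $s\not\le t$.

A *stack* is a sequence $s_0,\dots,s_d$ of contexts whose sorts form a path starting at $\rho$. It describes the labelled tree in which each $s_{i+1}$ is attached to the root of $s_i$ as an additional child. We call $s_d$ its *top*.

Assign a distinct fresh variable to each node of this tree other than the root. For a node $v$, let $\psi[v]$ result from an occurrence $\psi$ by replacing each variable bound outside $\psi$ with the variable of the node of that sort on the path to $v$. We use this notation only when these nodes exist.

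Let $\Gamma$ be the set of all $\nu[v]$ with $\nu$ in the label of $v$. For a positive occurrence $\pi$, the pair $(s_0,\dots,s_d;\pi)$ denotes the sequent $\Gamma\vdash\pi[v_d]$, where $v_d$ is the root of the top.

Consider a map between two such labelled trees that preserves the root, parents, and sorts, and can only enlarge labels. It induces a substitution of variables. Together with weakening, this turns derivations into derivations of no greater height. In particular, duplicating a subtree, or merging two equal sibling subtrees, affects neither provability nor the least height of a derivation.

**Proposition 6.1.** *Provability of positive formulas is in TOWER.*

*Proof.* Use a cut-free sequent calculus whose antecedents are sets and whose left rules retain the principal formula. The only quantifier rules needed for $\varphi$ are $\forall$-right and $\exists$-left.

Read upwards, a rule can enlarge a label, add a child with a fresh variable, and choose a new goal occurrence at some node. After merging equal sibling subtrees off the path to the goal, each premise is again denoted by a stack and an occurrence. There are at most $\mathrm{tower}(O(n))$ such pairs. The provable ones can therefore be computed as a least fixed point in time $\mathrm{tower}(O(|\varphi|))$. ∎

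This completes the proof of Theorem 1.1.

### 6.2 A Game for the Implicational Fragment

From now on let $\varphi\in\Pi_1$. Every negative occurrence has the form $\pi_1\to\dots\to\pi_r\to B$, with positive *premises* $\pi_i$ and an atomic *target* $B$. By normalization, three rules suffice for our sequents: introduction of $\to$, introduction of $\forall$, and the rule that derives the target of a hypothesis from all its premises.

We describe the search for such a derivation as a game between Prover and Refuter. A *position* consists of a stack and an occurrence $q$, called its *state*. The sort $\xi$ of the top must be the sort of $q$ or an ancestor of it. If $q$ is positive and not atomic, the two sorts must be equal. If $q$ is a positive atom, $q[v_d]$ must be defined.

The moves are as follows.

- **(a)** If $q=\nu\to\pi$ is positive, add $\nu$ to the label of the top and go to state $\pi$.
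- **(b)** If $q=\forall\eta\,\pi$, push $\emptyset_\eta$ and go to state $\pi$.
- **(c)** If $q$ is a positive atom, $\xi\ne\rho$, and $\xi$ does not occur in $q$, replace $s_{d-1},s_d$ by $s_{d-1}+s_d$.
- **(d)** If $q$ is a positive atom and (c) does not apply, Prover chooses as the new state a negative occurrence whose target is the same formula as $q$.
- **(e)** If $q$ is negative and its sort is not $\xi$, Prover chooses a child of the top whose sort lies on the path to the sort of $q$, and pushes a copy of it.
- **(f)** If $q$ is negative, has sort $\xi$, and belongs to the label of the top, Refuter chooses a premise of $q$ as the new state.

The positions in (f) belong to Refuter, and all others to Prover. A player who cannot move loses, and Refuter wins all infinite plays. A position is *losing* if Prover has no winning strategy from it.

**Lemma 6.2.** *The formula $\varphi$ is unprovable if and only if $(\emptyset_\rho;\varphi)$ is losing.*

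*Proof.* Call a position with a positive state *valid* if its sequent is provable. Call a position with a negative state $\nu$ *valid* if some node $u$ of the top has $\nu$ in its label and $\Gamma\vdash\pi_i[u]$ for all premises $\pi_i$ of $\nu$.

A position of Prover with a valid successor is valid. For (a) and (b) this follows from the introduction rules, and for (c) and (e) from the remark on duplicating and merging. In (d), the target of $\nu[u]$ is $q[v_d]$, because $u$ lies in the subtree of $v_d$. A position of Refuter whose successors are all valid is valid by definition. Hence every position won by Prover is valid.

Conversely, we show by induction on the height of a derivation that Prover wins every position that denotes a provable sequent. The introduction rules correspond to (a) and (b).

Suppose an atomic goal is derived from a hypothesis $\nu[u]$. Repeated use of (c) leads to the deepest node $v$ whose variable occurs in the goal, or to the root if there is none. Since the target of $\nu[u]$ equals the goal, $u$ lies in the subtree of $v$. Moreover, the target of $\nu$ is the formula $q$, because the variable of a node determines its sort. Prover chooses $\nu$ by (d) and descends to a copy of $u$ by (e). Up to duplicating and merging, every answer in (f) denotes a premise of the last inference. The induction hypothesis applies. ∎

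We compare positions with equal states and equal stack lengths componentwise by $\le$. An inspection of the moves shows that if Prover wins from a position within $r$ moves, then Prover wins within $r$ moves from every larger position.

**Definition 6.3.** A set $I$ of positions is *closed at* a member $\gamma$ if one of the following holds:

- $\gamma$ belongs to Prover, and every successor of $\gamma$ is $\le$ some member of $I$;
- $\gamma$ belongs to Refuter, and some successor of $\gamma$ is $\le$ some member of $I$.

A *refutation* is a set that is closed at all its members.

All members of a refutation are losing. Otherwise, take a member that Prover wins in the least number of moves. Closure would give a member that Prover wins in fewer.

### 6.3 Existence of a Small Refutation

Consider a context during one stay on the stack. The contexts beneath it do not change during that time. Whenever it grows, we let Refuter enlarge it as far as possible without giving Prover a win. This can happen at most once for each state. The enlarged contexts may be huge, so we record only small approximations of them.

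A *local position of sort $\xi$* is obtained from a position whose stack contains a context of sort $\xi$ by deleting the contexts beneath that one. It is an *exit* if only one context remains and move (c) applies. At all other local positions the moves are defined as before. A *local refutation* is a set of local positions of one sort that is closed at every member except the exits.

Define

$$A_0=n+1,\qquad e_0=1,\qquad A_{h+1}=A_h^{(e_h+4)(n+1)},\qquad e_{h+1}=(e_h+1)(n+2).$$

The *height* of a sort is the number of sorts on a longest descending path starting at it.

**Lemma 6.4.** *Let $\xi$ be a sort of height $h$, let $t\le s$ be contexts of sort $\xi$, and let $\sigma$ be a possibly empty sequence such that $\sigma,s$ is a stack. There are a context $t^*$ with $t\le t^*\le s$ and a local refutation $I$ of sort $\xi$ with the following properties.*

1. *If $(\sigma,s;q)$ is losing, then $(t^*;q)\in I$.*
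2. *Every exit $(t';q)\in I$ has a* witness*: a context $s'\ge s$ such that $t'\le s'$, the position $(\sigma,s';q)$ is losing, and $t'=t^*$ or $s'>s$.*
3. *The context $t^*$ and every member of $I$ have at most $A_h|t|$ nodes, and $|I|\le(A_h|t|)^{e_h}$.*

We first derive Theorem 1.2 and then prove the lemma.

*Proof of Theorem 1.2.* Suppose $\varphi$ is unprovable. Apply the lemma with $\sigma$ empty and $s=t=\emptyset_\rho$. There are no exits of sort $\rho$. By Lemma 6.2 we obtain a refutation that contains $(\emptyset_\rho;\varphi)$.

The recurrences give $e_h\le(2n+4)^h$, and therefore $\log A_n\le2^{O(n^2\log n)}$. So the refutation has total size at most

$$2^{2^{O(n^2\log n)}}.$$

A nondeterministic machine can guess it. The relation $\le$ can be computed bottom-up in polynomial time, so closure can be checked in time polynomial in the size of the guess and of $\varphi$. Conversely, any refutation containing $(\emptyset_\rho;\varphi)$ shows that $\varphi$ is unprovable.

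Thus provability in $\Pi_1$ is in co-2NEXPTIME. It is co-2NEXPTIME-hard by the main theorem of [13]. ∎

*Proof of Lemma 6.4.* We use induction on $h$. Put $A=A_{h-1}$ and $e=e_{h-1}$. The lemma holds with these bounds for all child sorts of $\xi$, of which there are none if $h=1$.

We keep $\sigma$ fixed and build $I$ in *rounds*. The round for a pair $t\le s$ has four steps. Call a context *absorbed* if it is $\le$ some child of $s$.

*Step 1: new children.* For each child sort $\eta$, apply the induction hypothesis to $\emptyset_\eta\le\emptyset_\eta$ over the stack $\sigma,s$. This gives a local refutation $I_\eta$, and necessarily $\emptyset_\eta^*=\emptyset_\eta$. Fix a witness for each exit.

Let $U$ consist of the children of $t$ and of all contexts $u$ such that some exit $(u;q)$ of some $I_\eta$ has an absorbed witness. Every $u\in U$ is absorbed.

*Step 2: existing children.* For each $u\in U$, choose a child $c_u\ge u$ of $s$ that is maximal among the children of $s$. Apply the induction hypothesis to $u\le c_u$ over the stack $\sigma,s$. This gives $u^*$ and $I_u$, and again we fix witnesses.

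Let $t^*$ have the label of $s$ and the children $u^*$ for $u\in U$. Then $t\le t^*\le s$.

*Step 3: the positions of the round.* Let $J$ consist of

- all $(t^*;q)$ such that $(\sigma,s;q)$ is losing, and
- all members of the sets $I_\eta$ and $I_u$, with $t^*$ inserted at the bottom.

We check closure, beginning with a member $(t^*;q)$. It belongs to the same player as $(\sigma,s;q)$, since $t^*$ and $s$ have the same label.

- For (d) and (f), closure holds because only the state changes. The same is true for (a) if the added occurrence is already in the label of $s$.
- For (b), the position $(\sigma,s,\emptyset_\eta;\pi)$ is losing. Hence $(\emptyset_\eta;\pi)\in I_\eta$.
- For (e), suppose Prover pushes $u^*$. The corresponding successor $(\sigma,s,c_u;q)$ is losing. Hence $(u^*;q)\in I_u$.
- For (c), the member is an exit and nothing is required.

At the other members, closure is inherited from $I_\eta$ or $I_u$, except at the positions $(t^*,u';q)$ that come from an exit $(u';q)$. Such a position has the single successor $(t^*+u';q)$. Let $c'$ be the witness of the exit. Then $(\sigma,s,c';q)$ is losing, and so is its successor $(\sigma,s+c';q)$.

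Suppose $c'$ is absorbed. We claim that $t^*+u'\le t^*$.

- If the exit belongs to $I_\eta$, then $u'\in U$ and $u'\le(u')^*$.
- If it belongs to $I_u$, then $c_u\le c'\le c$ for some child $c$ of $s$. By maximality, $c'\le c_u$. Property 2 now gives $u'=u^*$.

Since $s\le s+c'$, the position $(\sigma,s;q)$ is losing. So $(t^*;q)\in J$, and $J$ is closed at $(t^*,u';q)$.

*Step 4: further rounds.* Two kinds of moves remain: a move (a) from some $(t^*;q)$ that adds an occurrence $\nu$ outside the label of $s$, and a return from an exit whose witness $c'$ is not absorbed. Put, respectively,

$$(t_1,s_1)=(t^*+\nu,\ s+\nu)\qquad\text{or}\qquad(t_1,s_1)=(t^*+u',\ s+c').$$

In both cases the successor has the form $(t_1;q_1)$, where $t_1\le s_1$, $s<s_1$, and $(\sigma,s_1;q_1)$ is losing.

There are finitely many contexts. So we may enlarge $s_1$ until it is maximal among the contexts for which $(\sigma,s_1;q_1)$ is losing. Now start a new round for $t_1\le s_1$. It contributes the position $(t_1^*;q_1)\ge(t_1;q_1)$, which supplies the missing closure.

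*Termination.* Along a chain of rounds we obtain contexts $s<s_1<s_2<\cdots$ and states $q_1,q_2,\dots$, where $s_i$ is maximal for $q_i$. These states are pairwise distinct, since $q_i=q_j$ with $i<j$ would contradict the maximality of $s_i$. Hence a chain has at most $n+1$ rounds.

Let $I$ be the union of the sets $J$ of all rounds, and take $t^*$ from the first round. Then $I$ is a local refutation with property 1. Its exits have the form $(t^*;q)$ in the first round and $(t_i^*;q)$ in later rounds. They have the witnesses $s$ and $s_i>s$, respectively. This proves property 2.

*Size.* Consider one round. Each $I_\eta$ has at most $A^e$ members, each with at most $A$ nodes. As $A\ge n+1$,

$$1+\sum_{u\in U}|u|\le|t|+nA^{e+1}\le A^{e+2}|t|.$$

So $t^*$ and the members of all $I_\eta$ and $I_u$ have at most $A^{e+3}|t|$ nodes. Hence every member of $J$, and every context $t_1$ passed to a new round, has at most $D:=A^{e+4}|t|$ nodes. Moreover,

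$$|J|\le n+(n+|U|)D^e\le D^{e+1}.$$

Over at most $n+1$ successive rounds, all sizes are therefore bounded by $D':=A^{(e+4)(n+1)}|t|=A_h|t|$. Each round has at most $(D')^{e+1}$ members, and each member starts at most one new round. Thus

$$|I|\le\sum_{i=1}^{n+1}(D')^{(e+1)i}\le(D')^{(e+1)(n+2)}=(A_h|t|)^{e_h}.$$

This proves property 3. ∎

## A Reduction of Alternating Turing Machines to the One-Variable Fragment

We prove Theorem 1.3. Allowing nullary letters does not change the problem, since a nullary letter can be replaced by $\forall z\,P(z)$ with a new unary letter $P$.

### A.1 Construction of the Machine

Let a language in EXPSPACE be given. By [2] it is recognized by a one-tape alternating Turing machine that halts on input $w$ in fewer than $2^N$ steps, where $N\ge|w|$ is polynomial in $|w|$. We may assume that the head starts in cell $0$ and never moves to the left of it.

We construct in polynomial time a tree machine of height $1$ that accepts exactly if $w$ is accepted. Theorem 4.1 then gives, in polynomial time, a sentence whose only variable is $z_0$. As in [6], no tape contents are stored. The scanned symbol is checked by looking back to the previous visit of its cell.

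Each leaf describes a tuple $(t,p,r,a)$ of a time $t<2^N$, a position $p<2^N$, a Turing machine state $r$, and a tape symbol $a$. It carries one letter for $r$, one for $a$, and one of two letters for each bit of $t$ and $p$. Equality, inequality, and successor on times and positions are expressed by tests of polynomial size. So is the statement that $a$ is the initial content of cell $p$. A test can be checked without moving by a jump that also requires $x[y]$.

The tree machine first creates any finite number of leaves. It writes a freely chosen tuple on each before it returns to the root. Then it jumps to a leaf $(0,0,r_0,a)$ in state $\mathit{step}$, where $r_0$ is the initial state and $a$ is arbitrary. In state $\mathit{step}$ it splits into the states $\mathit{move}$ and $\mathit{check}$.

In state $\mathit{move}$ at $(t,p,r,a)$, it accepts if $r$ is accepting and is stuck if $r$ is rejecting. Otherwise it chooses one transition for $(r,a)$ if $r$ is existential, and splits over all of them if $r$ is universal. Suppose the transition writes $a'$, enters $r'$, and moves by $\varepsilon\in\{-1,1\}$. The tree machine writes a letter $\mathit{log}_{a'}$ on the current leaf. Then it jumps in state $\mathit{step}$ to a leaf $(t+1,p+\varepsilon,r',a'')$, where $a''$ is arbitrary.

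In state $\mathit{check}$ at $(t,p,r,a)$, it has three options.

- Accept if $t=0$ and $a$ is the initial content of cell $p$.
- Accept if a leaf with time $t-1$ and position $p$ carries $\mathit{log}_a$.
- If a leaf with time $t-1$ and a position different from $p$ carries a log letter, jump in state $\mathit{check}$ to a leaf $(t-1,p,r,a)$.

### A.2 Correctness

Suppose the machine is in state $\mathit{step}$ at $(t,p,r,a)$. On the current branch, exactly one log letter has been written for each earlier time. Hence $\mathit{check}$ succeeds only if $a$ is the symbol of the latest log at position $p$, or the initial symbol if there is no such log. The converse holds if all tuples have been created.

Now suppose the logs describe a computation path on $w$ that leads to a configuration with state $r$ and head position $p$. Induction on $2^N-t$ shows that the tree machine accepts from here only if $a$ is the scanned symbol and that configuration is accepting. Again the converse holds if all tuples have been created. The case $t=0$ gives the required equivalence, and so EXPSPACE-hardness.

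### A.3 Reduction to S4×S5

For the upper bound we use the standard modal translation. Write $\Box$ for the S4 modality and $K$ for the S5 modality, and let $E$ be a new propositional variable. The translation commutes with $\bot,\wedge,\vee$, and otherwise is given by

$$P(z)^\circ=\Box P,\qquad p^\circ=\Box Kp\ \text{ for nullary }p,\qquad(\varphi\to\psi)^\circ=\Box(\varphi^\circ\to\psi^\circ),$$

$$(\forall z\,\varphi)^\circ=\Box K(E\to\varphi^\circ),\qquad(\exists z\,\varphi)^\circ=\neg K\neg(E\wedge\varphi^\circ).$$

We claim that $\varphi$ is unprovable exactly if

$$E\wedge K\Box(E\to\Box E)\wedge\neg\varphi^\circ$$

is satisfiable in an S4×S5 product model.

Given a Kripke countermodel with domains $D_w$, take the product of its frame with the union of the domains. Let $E$ hold at $(w,d)$ exactly if $d\in D_w$, and copy the valuation of the atoms.

Conversely, given a product model, restrict it to the part generated by the satisfying point. Put $D_w=\{d:(w,d)\models E\}$ and interpret each atom by its translation. These domains are nonempty and expanding.

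In both directions, induction on $\psi$ shows that, for $d\in D_w$, the world $w$ forces $\psi(d)$ exactly if $(w,d)\models\psi^\circ$. This proves the claim.

Satisfiability in S4×S5 is decidable in space $2^{O(n)}$ by [5]. Hence the one-variable fragment is in EXPSPACE, and Theorem 1.3 follows. ∎
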